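\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lv}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Weak 1-completeness and non-reductive monodromy]
{Weak 1-completeness of holomorphic fiber bundles with non-reductive monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seo proved that a bundle of bounded symmetric domains over a compact K\"ahler
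manifold is weakly 1-complete if its monodromy is reductive. We show that this
hypothesis can be removed in rank one: every ball bundle over a compact K\"ahler
manifold is weakly 1-complete. We also show that it cannot be removed in general.
Every irreducible bounded symmetric domain of sufficiently large rank is the fiber
of a bundle over a projective manifold which has no plurisubharmonic exhaustion function.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold is called {\it weakly 1-complete} when it carries a smooth
exhaustion function which is plurisubharmonic (psh). Let $M$ be a connected compact
K\"ahler manifold and $\Omega$ a bounded symmetric domain. Holomorphic
$\Omega$-bundles over $M$ are flat, so they have the form $E=M\times_\rho\Omega$
for a representation $\rho\colon\pi_1(M)\to\Aut(\Omega)$. The subject of this paper
is the question whether $E$ is always weakly 1-complete. The answer depends on $\Omega$.

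\begin{theorem}\label{ball}
Let $\Omega$ be the unit ball $\mathbb B^N$, or a product of balls. Then every
holomorphic $\Omega$-bundle over a compact K\"ahler manifold is weakly 1-complete.
\end{theorem}

\begin{theorem}\label{counter}
There is an integer $g_0$ with the following property. For every irreducible bounded
symmetric domain $\Omega$ of rank at least $g_0$, there are a projective manifold $M$
and a representation $\rho\colon\pi_1(M)\to\Aut(\Omega)$ such that $M\times_\rho\Omega$
has no psh exhaustion function, not even an upper semicontinuous one.
\end{theorem}

We have not computed $g_0$, and the irreducible domains of rank
$2,\dots,g_0-1$ are left undecided.

The question goes back to Diederich and Ohsawa \cite{DO}, who answered it
affirmatively for the disc. Over a non-K\"ahler base the answer is negative already
for the disc (Diederich--Forn\ae ss \cite{DF}). For general fibers one has the
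following result, in which $\rho$ is called reductive if its image has reductive
Zariski closure.

\begin{theorem}[Seo \cite{Seo}]\label{seo}
If $M$ is compact K\"ahler and $\rho$ is reductive, then $M\times_\rho\Omega$ is
weakly 1-complete.
\end{theorem}

For non-reductive $\rho$, Seo settled the case of $\mathbb B^2$, and that of
$\mathbb B^N$ under a polystability assumption. Recently Takakura \cite{Tak}, using
work of Adachi--Lee--Seo \cite{ALS}, settled the case of ball bundles over compact
Riemann surfaces. Theorem \ref{ball} removes these restrictions on the ball, on the
bundle and on the base. Theorem \ref{counter} shows that Theorem \ref{seo} is false
without reductivity.

To prove Theorem \ref{ball} we replace the harmonic section, which does not exist in
the non-reductive case, by a section of the boundary sphere bundle. It is normalized by
the principle of two types, as in the work of Goldman--Millson \cite{GM} and Simpson
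\cite{Sim}. If the monodromy contains no dilation, we extend the argument of \cite{DO}
for affine bundles. Otherwise the section depends locally on one complex variable
only, a phenomenon known from the cohomology of flat line bundles \cite{Bea}, and the
Hodge index theorem lets us absorb all error terms.

In Theorem \ref{counter} the base is $Y^n\times T$, where $T$ is an elliptic curve,
$Y$ is a surface fibered over a Shimura curve, and $n$ is large. The problem reduces to
a bundle of affine spaces. Using the maximum principle, we move a point which is far out
in this bundle without decreasing a given psh function. One move brings the parameters
of the affine space near the origin, and enlarges the affine coordinate by a factor
{\it independent of $n$}. A second move uses the factors of $Y^n$ one after another,
and shrinks the affine coordinate by a factor which tends to zero as $n\to\infty$.
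Hence psh functions are bounded on the affine spaces. Both moves rest on an averaged
Levi condition, which we prove by the perturbed test function method of Evans
\cite{Eva}. For other failures of pseudoconvexity in bundles and in families of affine
bundles, see C\oe ur\'e--L\oe b \cite{CL} and Ohsawa \cite{Ohs}.

\section{Preliminaries}

We write $\ip{v}{w}=\sum v_j\bar w_j$ and $v\cdot w=\sum v_jw_j$, and $\|\cdot\|$ is the
operator norm. For a smooth function $f$, possibly vector valued, $\Lv f$ is the Levi form
$\xi\mapsto\sum f_{j\bar k}\xi_j\bar\xi_k$. In formulas for Levi forms, $(1,0)$-forms
are evaluated on $\xi$ and $(0,1)$-forms on $\bar\xi$. We identify Hermitian forms
with real $(1,1)$-forms, so that $|\eta|^2=i\sum\eta_j\wedge\bar\eta_j$ for a vector
valued $(1,0)$-form $\eta$. A function $\varphi$ is an exhaustion if all sets
$\{\varphi<c\}$ are relatively compact.

A harmonic bundle is a flat Hermitian vector bundle whose flat connection
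$d=\nabla+\vartheta+\vartheta^*$, with $\nabla$ unitary and $\vartheta$ of type
$(1,0)$, satisfies $(\nabla^{0,1}+\vartheta)^2=0$. The metric need not be flat. Put
\[
D'=\nabla^{1,0}+\vartheta^*,\qquad D''=\nabla^{0,1}+\vartheta,\qquad D^c=D''-D'.
\]

\begin{theorem}[Simpson {\cite[\S2]{Sim}}]\label{types}
On a compact K\"ahler manifold, forms with values in a harmonic bundle satisfy
$\ker D'\cap\ker D''\cap(\operatorname{im}D'+\operatorname{im}D'')=\operatorname{im}D'D''$.
\end{theorem}

Applying this to $D^c\eta$ and using $D^cd=-2D'D''$, we obtain for every $1$-form $\eta$:
\begin{equation}\label{gauge}
\text{if }D^cd\eta=0,\text{ then }D^c(\eta+df)=0\text{ for some smooth section }f.
\end{equation}

\begin{theorem}[Kiselman \cite{Kis}]\label{kiselman}
Let $G\subset\C^p\times\C^q$ be a pseudoconvex domain with connected fibers over
$\C^p$, and let $\psi$ be psh on $G$. If $G$ and $\psi$ are invariant under real
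translations of $\C^q$, then the infimum of $\psi$ over the fibers is psh or
identically $-\infty$.
\end{theorem}

Let $\cD_g=\Omega^{III}_g$ be the domain of symmetric $g\times g$ matrices $L$ with
$\|L\|<1$. Each $L\in\cD_g$ defines a complex coordinate $w=v+L\bar v$ on the real
vector space $\C^g$. In this way the group $\mathrm{ASp}_g$ of real affine maps of
$\C^g$ preserving $i\sum dv_j\wedge d\bar v_j$ acts holomorphically on
$\cD_g\times\C^g$. The translation by $v$ acts as $(L,w)\mapsto(L,w+v+L\bar v)$.

The {\it Jacobi group} consists of the lifts of elements of $\mathrm{ASp}_g$ to
$\C^g\times\R$ which preserve the form $d\tau+2\Im\ip{dv}{v}$. It is a central
extension of $\mathrm{ASp}_g$ by $\R$, and a subgroup of $Sp(2g+2,\R)$. A partial
Cayley transformation realizes $\cD_{g+1}$ as a Siegel domain of the third kind
\begin{equation}\label{siegel}
\{(L,w,z)\in\cD_g\times\C^g\times\C:\ \Im z>F(L,w)\}.
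\end{equation}
The action of the Jacobi group on \eqref{siegel} covers that of $\mathrm{ASp}_g$ on
$\cD_g\times\C^g$, and the center $\R$ acts by real translations of $z$. See
\cite[Chapter III]{Sat}.

\section{When $\Omega$ is the unit ball}

Let $\rho\colon\pi_1(M)\to\Aut(\mathbb B^N)$ be non-reductive. Its image then lies in a
parabolic subgroup, so it fixes a boundary point. Sending this point to infinity,
we realize the ball as
\[
\{(z,w)\in\C\times\C^{N-1}:\ \varrho:=\Im z-|w|^2>0\},
\]
and each $\rho(\gamma)$ has the form
\[
(z,w)\mapsto\bigl(\lambda^2z+2i\ip{\lambda Uw}{b}+i|b|^2+c,\ \lambda Uw+b\bigr)
\]
with $\lambda>0$, $U$ unitary and $c$ real. By Hodge theory there is a real
pluriharmonic function $s$ on $\widetilde M$ with $s\circ\gamma=s+\log\lambda$.
Then $\theta=\partial s$ is a holomorphic $1$-form on $M$.

Let $\mathcal V_1$ and $\mathcal V_2$ be the flat bundles with monodromy $\lambda U$
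and $\lambda^2$. With the metric $e^{-2ks}|\cdot|^2$, the bundle $\mathcal V_k$ is
harmonic, and
\[
D'=\partial-k(\theta-\bar\theta),\qquad D''=\db+k(\theta-\bar\theta).
\]
These operators obey the Leibniz rule and are exchanged by conjugation.

A map $(\tau+i|h|^2,h)$ from $\widetilde M$ to $\{\varrho=0\}$ is equivariant when
\[
h\circ\gamma=\lambda Uh+b,\qquad
\tau\circ\gamma=\lambda^2\tau-2\Im\ip{\lambda Uh}{b}+c .
\]
Thus $h$ is a section of an affine bundle modelled on $\mathcal V_1$, and, given $h$,
$\tau$ is a section of a real affine bundle modelled on $\mathcal V_2$. By \eqref{gauge}
we can choose $h$ with $D^cdh=0$. The real form
\[
\varpi=d\tau+2\Im\ip{dh}{h}
\]
has values in $\mathcal V_2$, and $d\varpi=2i\sum dh_j\wedge d\bar h_j$ is
$D^c$-closed. As $iD^c$ is a real operator, \eqref{gauge} lets us choose $\tau$ with
$D^c\varpi=0$. Then $D''dh=0$ and $D'\varpi=D''\varpi=\frac12d\varpi$. Separating types gives
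\begin{equation}\label{eqh}
\theta\wedge\partial h=\theta\wedge\partial\bar h=0,\qquad
\partial\db h=\theta\wedge\db h-\bar\theta\wedge\partial h,
\end{equation}
\begin{equation}\label{eqtau}
\begin{aligned}
2\theta\wedge\varpi^{1,0}&=i\textstyle\sum\partial h_j\wedge\partial\bar h_j,\\
\partial\varpi^{0,1}&=2\theta\wedge\varpi^{0,1}-2\bar\theta\wedge\varpi^{1,0}
+i\textstyle\sum(dh_j\wedge d\bar h_j)^{1,1}.
\end{aligned}
\end{equation}

Define
\[
W=w-h,\qquad Z=z-2i\ip{w}{h}+i|h|^2-\tau,\qquad \psi=2s-\log\varrho .
\]
Under $\pi_1(M)$, $W$ is multiplied by $\lambda U$ and $Z$ by $\lambda^2$. So $\psi$,
$e^{-s}|W|$ and $e^{-2s}Z$ are functions on $E$. We have $\Im Z=\varrho+|W|^2$.
Hence a subset of $E$ on which $\psi$ and $e^{-2s}|Z|$ are bounded above is relatively
compact. Differentiating, we find
\begin{equation}\label{dZ}
\begin{aligned}
\Lv\psi&=|\partial\varrho|^2/\varrho^2+|dw|^2/\varrho,\\
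dZ&=2i\,\partial\varrho+2i\ip{dw}{W}-2i\ip{W}{dh}-\varpi,\\
\partial\db Z&=-2i\textstyle\sum\bigl(\partial W_j\wedge\overline{\partial h_j}
+W_j\,\partial\db\bar h_j\bigr)-\partial\varpi^{0,1}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{ball}]
First let $\Omega=\mathbb B^N$. By Theorem \ref{seo} we may assume that we are in the
situation above.

{\bf Case $\theta=0$.} We take $s=0$. By \eqref{eqh}, $h$ is pluriharmonic. By
\eqref{eqtau}, the exact form $\frac12d\varpi$ on $M$ is of type $(1,1)$, and it equals
$|\partial h|^2-|\db h|^2$. So it is $\Lv f$ for a real function $f$ on $M$, and
\[
\Lv(2|W|^2+f)=2|\partial W|^2+|\partial h|^2+|\db h|^2 .
\]
By \eqref{eqtau} and \eqref{dZ},
\[
|\Lv Z|\le2|\partial W||\partial h|+|\partial h|^2+|\db h|^2\le2\Lv(2|W|^2+f).
\]
The function $\sqrt{1+|Z|^2}$ is convex and $1$-Lipschitz in $Z$, so its Levi form on
$E$ is at least $-|\Lv Z|$. Therefore
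$\sqrt{1+|Z|^2}+4|W|^2+2f+e^{\psi}$ is a smooth psh exhaustion.

{\bf Case $\theta\not\equiv0$.} Consider the smooth semipositive form
\[
\Theta=|\theta|^2+e^{-2s}\bigl(|\partial h|^2+|\db h|^2\bigr)+e^{-4s}|\varpi^{1,0}|^2
\]
on $M$. On the dense set $\{\theta\ne0\}$, equations \eqref{eqh} and \eqref{eqtau}
show that $dh$ and $\varpi$, and hence $d\tau$, lie in the span of $\theta$ and
$\bar\theta$. There $s$, $h$ and $\tau$ are locally functions of a primitive of
$\theta$, and $\Theta$ is locally pulled back from $\C$. It follows that $d\Theta=0$ and
$\Theta\wedge\Theta=\Theta\wedge|\theta|^2=0$ on $M$. By the Hodge index theorem the
class of $\Theta$ is a multiple of the nonzero class of $|\theta|^2$. (This is trivial
if $\dim M=1$.) Thus
\[
\Lv f=\Theta-c_1|\theta|^2
\]
for a constant $c_1$ and a smooth real function $f$ on $M$.

Put $\Xi=\Lv\psi+\Theta$. For $\varepsilon>0$ we have
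\[
\Lv e^{\varepsilon\psi}
=e^{\varepsilon\psi}\bigl(\varepsilon\Lv\psi+\varepsilon^2|2\theta-\partial\varrho/\varrho|^2\bigr)
\ge c_\varepsilon e^{\varepsilon\psi}\bigl(\Lv\psi+|\theta|^2\bigr)
\]
with $c_\varepsilon>0$, and $\Lv e^{\varepsilon\psi+f}\ge e^{\varepsilon\psi+f}\Lv f$.
Hence there are positive constants $A_\varepsilon,B_\varepsilon$ such that
$\chi_\varepsilon=e^{\varepsilon\psi}(A_\varepsilon e^f+B_\varepsilon)$ satisfies
\begin{equation}\label{chi}
\Lv\chi_\varepsilon\ge e^{\varepsilon\psi}\,\Xi .
\end{equation}
We claim that
\begin{equation}\label{logZ}
\Lv\log|Z|\ge-C\bigl(e^{\psi/2}+e^{2\psi}\bigr)\Xi
\end{equation}
with an absolute constant $C$. Both sides are unchanged by the dilations
$(z,w,\tau,h,e^s)\mapsto(t^2z,tw,t^2\tau,th,te^s)$, so we may assume $s=0$ at the
point in question. Since $|Z|\ge\varrho+|W|^2$, formulas \eqref{eqh}--\eqref{dZ} give
\[
|\partial Z|\le C(|Z|+1)\,\Xi^{1/2},\quad
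|\db Z|\le C(|Z|^{1/2}+1)\,\Xi^{1/2},\quad
|\Lv Z|\le C(|Z|^{1/2}+1)\,\Xi .
\]
Therefore
\[
\Lv\log|Z|=\Re\Bigl(\frac{\Lv Z}{Z}-\frac{\partial Z\,\db Z}{Z^2}\Bigr)
\ge-C\bigl(|Z|^{-1/2}+|Z|^{-2}\bigr)\Xi,
\]
and \eqref{logZ} follows from $|Z|\ge\varrho=e^{-\psi}$.

By \eqref{chi} and \eqref{logZ}, the smooth function
$\varphi=\log|Z|-2s+C(\chi_{1/2}+\chi_2)$ on $E$ is psh. Since $\log|Z|-2s\ge-\psi$, an
upper bound for $\varphi$ bounds $\psi$, and it also bounds $e^{-2s}|Z|$. So $\varphi$ is an
exhaustion.

Finally let $\Omega$ be a product of balls. Over a finite unramified cover of $M$ the
monodromy preserves each factor, so the bundle is a fiber product of ball bundles. We
add their exhaustions, and then sum over the sheets of the cover.
\end{proof}

\section{$\Omega$-fiber bundles over products of surfaces}

\subsection{A surface}
Let $A\to B$ be the Kuga family of abelian surfaces attached to an indefinite
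division quaternion algebra over $\mathbb Q$ (see \cite[Chapter IV]{Sat}). It has the
following description. A torsion-free cocompact lattice $\Gamma\subset SU(1,1)$ acts on the
unit disc $\Delta$, and real linearly on $\C^2$ by maps $u\mapsto pu+q\bar u$
preserving a lattice $\Gamma'$. Then
\[
B=\Gamma\backslash\Delta,\qquad A=(\Gamma\ltimes\Gamma')\backslash(\Delta\times\C^2),
\]
where the holomorphic coordinates at $(a,u)\in\Delta\times\C^2$ are $a$ and
$u+a\bar u$. The polarization is given by the invariant form
$\Theta_A=i\sum du_j\wedge d\bar u_j$, whose class in $H^2(A,\R)$ is rational.

Put $b=\partial u$. Differentiating $\db(u+a\bar u)=0$ gives
\begin{equation}\label{equ}
\db u=-a\bar b,\qquad \db\bar u=\bar b,\qquad
\Lv\bar u=\frac{\bar a\,da\,\bar b-\overline{da}\,b}{1-|a|^2},\qquad
\Theta_A=(1-|a|^2)|b|^2 .
\end{equation}
On each fiber, $b=(b_1,b_2)$ is a basis of the holomorphic $1$-forms.

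\begin{lemma}\label{surface}
There are a smooth projective surface $Y$, a morphism $Y\to A$ which dominates $B$,
holomorphic $1$-forms $\alpha=(\alpha_1,\dots,\alpha_k)$ on $Y$ with $1\le k\le2$, and a
closed complex $1$-form $\alpha_0$ on $B$, such that
\begin{equation}\label{class}
\bigl[\,|\alpha|^2-\Theta_A+i\alpha_0\wedge\bar\alpha_0\bigr]=0\quad\text{in }H^2(Y,\R),
\end{equation}
and $b_1,b_2,\alpha_1,\dots,\alpha_k$ are linearly independent on some connected
component $X$ of a smooth fiber of $Y\to B$.
\end{lemma}

\begin{proof}
Let $\mathsf f$ be the class of a fiber of $A\to B$. Then $[\Theta_A]+\mathsf f$ is a
rational K\"ahler class, so a multiple $H$ of it is very ample. Take a smooth surface
$S\in|H|$ and a finite linear projection $S\to\mathbb P^2$. For an elliptic curve $T$,
the finite map
\[
T\times T\to\mathbb P^1\times\mathbb P^1\to\operatorname{Sym}^2\mathbb P^1=\mathbb P^2
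\]
pulls the hyperplane class back to a positive multiple of $[\,|dz_1|^2+|dz_2|^2]$.
Let $Y$ be a resolution of a component of $S\times_{\mathbb P^2}(T\times T)$ which
dominates $S$. It carries holomorphic forms $\alpha_1,\alpha_2$ with
$[\,|\alpha_1|^2+|\alpha_2|^2]=[\Theta_A]+\mathsf f$.

Let $X$ be a component of a general fiber. After a unitary change of
$(\alpha_1,\alpha_2)$, the first $k$ forms are independent on $X$ and the remaining one,
if any, vanishes on $X$. Here $k\ge1$ because $\int_X\Theta_A>0$. If $\alpha_2$ vanishes
on $X$, then $[\,|\alpha_2|^2]$ is a multiple of $\mathsf f$ by the Hodge index
theorem. So in both cases $[\,|\alpha|^2-\Theta_A]$ is a real multiple of
$\mathsf f$. Since $B$ has positive genus, a holomorphic or antiholomorphic $\alpha_0$ gives
\eqref{class}.

The curve $X$ covers an ample curve in a fiber of $A$, so $b_1,b_2$ are independent on
$X$. The vectors $\int_Xdu\wedge\Re\alpha_j$ and $\int_Xdu\wedge\Im\alpha_j$ are fiber
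integrals of closed forms with values in the flat bundle defined by $\Gamma$. They are
therefore fixed by a subgroup of finite index in $\Gamma$, and so they vanish. Hence the
$\alpha_j$ are orthogonal on $X$ to the components of $du+a\,d\bar u=(1-|a|^2)b$.
\end{proof}

After a conjugation in $SU(1,1)$ we may assume that $X$ lies over $a=0$. Fix
$r\in(0,\frac14]$ so small that a neighborhood $Y^\circ$ of $X$ is a smooth family of
connected curves $X_a$, $|a|<3r$, on each of which the components of
\[
\eta=(b,\alpha)
\]
are independent. By compactness and by \eqref{class}, there is $c_0>0$ such that
\begin{equation}\label{gram}
\int_{X_a}|v\cdot\eta|^2\ge c_0|v|^2\int_{X_a}|\eta|^2,\qquad
\int_{X_a}|\alpha|^2=(1-|a|^2)\int_{X_a}|b|^2
\end{equation}
for $|a|\le2r$ and $v\in\C^{2+k}$. Let $z_+$ be a primitive of $\alpha$ and put
\[
\zeta=(\bar u,z_+)\in\C^2\oplus\C^k .
\]
On $Y^\circ$ this function is well defined up to additive constants.

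On $(Y^\circ)^n$ we use the same letters $a,\eta,\zeta$ for the corresponding $n$-tuples,
and we put $|a|=\max|a_j|$. All other vectors carry the Euclidean norm. Thus
$\zeta$ takes values in
\[
V=V_1\oplus\dots\oplus V_n,\qquad V_j=V_j^-\oplus V_j^+=\C^2\oplus\C^k,
\]
and we put $V^\pm=\bigoplus_jV_j^\pm$.

\subsection{Reduction to an affine bundle}
Let $U\subset\C^d$ be open, let $a\colon U\to\{|a|<3r\}\subset\C^n$ be holomorphic, and
let $\mathsf A,\mathsf B\colon U\to\operatorname{Hom}(V,\C^D)$ be holomorphic. Let
$Y_U\to U$ be the pull-back of the family $(Y^\circ)^n$ by $a$. We denote by
$\cW(a,\mathsf A,\mathsf B)$ the manifold $Y_U\times\C^D$, with second coordinate $W$,
endowed with the complex structure for which the projection to $Y_U$ and the local functions
\[
W+\mathsf A\zeta+\mathsf B\bar\zeta
\]
are holomorphic. It is a holomorphic affine bundle over $Y_U$, and $W$ is holomorphic on
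each fiber.

In the main example $U$ is the set of pairs $y=(a,L)$, where $|a|<3r$ and $L$ is a
symmetric matrix on $V$ with $\|L\|<1$, and $\mathsf A=I$, $\mathsf B=L$. We denote
this manifold by $\cW_n$. We call $y$ the {\it parameter} of a point of $\cW_n$, and put
$\|y\|=\max(|a|,\|L\|)$. The following theorem is proved in Sections \ref{levi} and
\ref{large}.

\begin{theorem}\label{bounded}
For large $n$, every psh function on $\cW_n$ is bounded above on the set of points with
parameter $(0,0)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{counter}, assuming Theorem \ref{bounded}]
Fix such an $n$ and put $g=n(3+k)$. Adjoining to $\zeta$ a primitive of $\alpha_0$ for
each factor, we get a map $h$ from the universal cover of $Y^n$ to $\C^g$. It is
equivariant for a representation $\rho_0\colon\pi_1(Y^n)\to\mathrm{ASp}_g$. By
\eqref{class}, $2i\sum dh_j\wedge d\bar h_j=d\varpi$ for a real $1$-form $\varpi$ on
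$Y^n$. So on the universal cover there is a real function $\tau$ with
$d\tau+2\Im\ip{dh}{h}=\varpi$. For each $\gamma$ there is a unique lift $\rho(\gamma)$ of
$\rho_0(\gamma)$ to the Jacobi group with $(h,\tau)\circ\gamma=\rho(\gamma)\circ(h,\tau)$.
By uniqueness, $\rho$ is a homomorphism.

Let $T=\C/(\mathbb Z+i\mathbb Z)$, with coordinate $z_0$, and let $M=Y^n\times T$.
Extend $\rho$ to $\pi_1(M)$ by sending $1$ to the central element $z\mapsto z+1$ in
\eqref{siegel}, and $i$ to the identity. Put
\[
E=M\times_\rho\cD_{g+1},\qquad J=Y^n\times_{\rho_0}(\cD_g\times\C^g),
\]
and $z'=i(z_0-z)$. Over a small ball in $J$, the manifold $E$ is the quotient of the
pseudoconvex domain $\{\Im z>F,\ z'\in\C\}$ by the integer translations of $(z,z')$.
The real translations of $(z,z')$ define a global action of a compact torus on $E$.

Suppose that $E$ has a psh exhaustion. Its maximum over the torus orbits is an
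invariant psh exhaustion. Let $\varphi$ be the infimum of the latter over the fibers of
$E\to J$. The sets $\{\varphi<c\}$ are images of relatively compact sets, so
$\varphi$ is an exhaustion of $J$. It is psh by Theorem \ref{kiselman}.

Over $(Y^\circ)^n$ the monodromy $\rho_0$ consists of translations by vectors in $V$.
So the formula $w=W+\zeta+L\bar\zeta$, with $L$ and $w$ extended by zero in the $n$
additional coordinates, defines a holomorphic map $\cW_n\to J$. It sends each affine
fiber onto a closed noncompact set. This contradicts Theorem \ref{bounded}.

Put $g_0=g+1$. An irreducible domain $\Omega$ of rank at least $g_0>3$ is of type I, II
or III. The standard embeddings
$\Omega^{III}_{g_0}\subset\Omega^I_{g_0,g_0}\subset\Omega^{II}_{2g_0}$ show that
$\Omega$ contains $\cD_{g_0}$ as a closed complex submanifold, and that the action of
$Sp(2g_0,\R)$ extends to $\Omega$. Then $E$ is a closed complex submanifold of
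$M\times_\rho\Omega$, which therefore has no psh exhaustion.
\end{proof}

\section{An averaged Levi condition}\label{levi}

Consider $\cW(a,\mathsf A,\mathsf B)$ and denote the coordinate of $U$ by $\lambda$. Let
$G$ be a smooth real function on a neighborhood $O$ of $(\lambda_0,W_0)\in U\times\C^D$,
with $\partial_WG(\lambda_0,W_0)\neq0$. Let $X$ be the fiber of $Y_U$ over
$\lambda_0$; it is a product of $n$ curves. Given smooth $(1,0)$-forms $v$ and $P$ on
$X$ with values in $\C^d$ and $\C^D$, define on $X$
\begin{equation}\label{QD}
\begin{aligned}
Q&=-\mathsf A\,\db\zeta-\mathsf B\,\db\bar\zeta,\\
\mathsf D&=-d\mathsf A(v)\,\db\zeta-d\mathsf B(v)\,\db\bar\zeta
-\mathsf A\,\Lv\zeta-\mathsf B\,\Lv\bar\zeta .
\end{aligned}
\end{equation}
Here $\Lv\zeta=(\Lv\bar u,0)$ stands for the expression in \eqref{equ} with $da$
replaced by $da(v)$, and $\Lv\bar\zeta$ is its conjugate. For $\xi\in T^{1,0}X$ put
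\[
G_\xi(t)=G\bigl(\lambda_0+t\,v(\xi),\ W_0+tP(\xi)+\bar t\,Q(\bar\xi)+|t|^2\mathsf D(\xi)\bigr).
\]
We call $(v,P)$ {\it tangent} if $\partial_tG_\xi(0)=0$ for all $\xi$. We define a
Hermitian form on $X$ by $\mathcal H(\xi)=\partial_t\partial_{\bar t}G_\xi(0)$.

\begin{lemma}\label{average}
Suppose that $(a_m,\mathsf A_m,\mathsf B_m)\to(a,\mathsf A,\mathsf B)$ locally uniformly
on $U$ and that $R_m\to\infty$. Let $\varphi_m$ be psh on
$\cW(a_m,\mathsf A_m,\mathsf B_m)$, and put $\pi_m=(\lambda,W/R_m)$. Let $p_m$ be points
with $\pi_m(p_m)\to(\lambda_0,W_0)$ such that
\begin{equation}\label{touch}
\varphi_m(p)<\varphi_m(p_m)\quad\text{whenever }\pi_m(p)\in O
\text{ and }G(\pi_m(p))<G(\pi_m(p_m)).
\end{equation}
Then for every tangent pair $(v,P)$ and every smooth real function $\gamma$ on $X$, the
form $\mathcal H+\Lv\gamma$ is positive semi-definite at some point of $X$.
\end{lemma}

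\begin{proof}
Extend $\gamma$ to a smooth function on $Y^n$ and put
\[
f_m=G\circ\pi_m+|\pi_m-\pi_m(p_m)|^4+R_m^{-2}\gamma .
\]
Fix a small $\varepsilon>0$, and let $p_m'$ minimize $f_m$ on the compact set where
$\varphi_m\ge\varphi_m(p_m)$ and $|\pi_m-\pi_m(p_m)|\le\varepsilon$. From
$f_m(p'_m)\le f_m(p_m)$ and \eqref{touch} we get
\[
|\pi_m(p'_m)-\pi_m(p_m)|^4\le2R_m^{-2}\sup|\gamma|\to0 .
\]
After passing to a subsequence, the projections of $p'_m$ to $Y^n$ converge to a point
$x\in X$. Suppose that $(\mathcal H+\Lv\gamma)(\xi)<0$ for some $\xi\in T_x^{1,0}X$.

Since the family is smooth, there are $(1,0)$-vectors $\xi_m$ at $p_m'$ whose
projections to $Y^n$ converge to $\xi$, with $d\lambda(\xi_m)=v(\xi)/R_m$ and
$\partial W(\xi_m)=P(\xi)$. As $W+\mathsf A_m\zeta+\mathsf B_m\bar\zeta$ is holomorphic,
\eqref{equ} gives
\[
\db W(\bar\xi_m)\to Q(\bar\xi),\qquad R_m\,\Lv W(\xi_m)\to\mathsf D(\xi).
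\]
By the chain rule,
\[
R_m\,\partial f_m(\xi_m)\to\partial_tG_\xi(0)=0,\qquad
R_m^2\,\Lv f_m(\xi_m)\to(\mathcal H+\Lv\gamma)(\xi)<0 .
\]
Because $\partial_WG\ne0$, we can change $\partial W(\xi_m)$ by $o(1)$ so that
$\partial f_m(\xi_m)=0$. This does not affect the second limit.

For large $m$ we now have $df_m\neq0$ at $p_m'$, and a complex tangent vector on which
$\Lv f_m$ is negative. So there is a small holomorphic disc centered at $p'_m$ on
which $f_m<f_m(p_m')$ away from the center. By the choice of $p'_m$, we have
$\varphi_m<\varphi_m(p_m)\le\varphi_m(p_m')$ on the punctured disc. This contradicts the
maximum principle.
\end{proof}

\section{When $\Omega$ has large rank}\label{large}

In this section we prove Theorem \ref{bounded}. Given a psh function $\varphi$, we say
that $p'$ {\it dominates} $p$ if $\varphi(p')\ge\varphi(p)$.

\subsection{Moving the parameter}
On $\cW_n$, formula \eqref{equ} gives $\db W=-N(y)\bar\eta$, where
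\[
N(a,L)=\begin{pmatrix}I-L_{--}a&L_{-+}\\-L_{+-}a&L_{++}\end{pmatrix}
\quad\text{on }V^-\oplus V^+ .
\]
Here $a$ acts on $V_j^-$ as the scalar $a_j$. Note that $\|N\|\le2$.

\begin{lemma}\label{local}
For each $K\ge1$ there is $\Lambda_0$, independent of $n$, with the following property.
Let $\varphi$ be psh on $\cW_n$, and let $\mathcal K$ be a compact set of parameters on
which $|a|\le2r$ and $\|N^{-1}\|\le K$. Then there is $t_0$ such that the following holds
for every disc $y(\lambda)=y'+\lambda y''$, $|\lambda|\le1$, contained in $\mathcal K$ and
with $\|y''\|\le1$. Every point $p$ with parameter $y(\frac12)$ and $\varphi(p)>t_0$ is
dominated by a point $p'$ with parameter $y(\lambda)$, $|\lambda|\le\frac14$, and
$|W(p')|\le\Lambda_0|W(p)|$.
\end{lemma}

\begin{proof}
Choose $\beta$ with $(2\beta-1)c_0>44K^2$ and put $\Lambda_0=3^\beta$. Pull $\cW_n$ back
to the disc, and let $p'$ be a maximum point of $\varphi$ on the compact set
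\[
\tfrac18\le|\lambda|\le1,\qquad
|W|\le|W(p)|\Bigl(\frac{\log(1/|\lambda|)}{\log2}\Bigr)^{\beta},
\]
which contains $p$. It suffices to show that $|\lambda(p')|\le\frac14$ if $t_0$ is large.
Take $t_0$ larger than the maximum of $\varphi$ on $\{W=0\}$ over $\mathcal K$. By the
maximum principle in $W$, the bound on $|W|$ is then an equality at every maximum point.

Suppose that no $t_0$ works. We get a sequence of discs and maximum points $p_m$ with
$|\lambda_m|>\frac14$ and $\varphi(p_m)\to\infty$. Thus $R_m=|W(p_m)|\to\infty$ and
$\ell_m=\log(1/|\lambda_m|)>0$. Use the new coordinate $\tau$ given by
$\lambda=\lambda_me^{-\ell_m\tau}$, $|\tau|<\frac12$. Then
$\log(1/|\lambda|)=\ell_m(1+\Re\tau)$ and $\frac18<|\lambda|<1$. Along a subsequence,
the parameters converge as functions of $\tau$, with derivative of norm at most $1$ at
$\tau=0$, and $W(p_m)/R_m$ converges to a unit vector $W_0$. Condition \eqref{touch} holds
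near $(0,W_0)$ for
\[
G=\log|W|^2-2\beta\log(1+\Re\tau).
\]

We have $Q=-N\bar\eta$. Define the $(1,0)$-form $q=\ip{W_0}{Q}$, and take $v=2q$ and
$P=(2\beta-1)qW_0$. This pair is tangent, because
$\ip{P}{W_0}+q-\beta v=0$. Moreover
\begin{align*}
\mathcal H&=|P|^2+|Q|^2+2\Re\ip{\mathsf D}{W_0}-|2\beta q|^2+\tfrac\beta2|v|^2\\
&=|Q|^2+2\Re\ip{\mathsf D}{W_0}-(2\beta-1)|q|^2 .
\end{align*}
Here $|Q|\le2|\eta|$ and $|v|\le4|\eta|$. By \eqref{equ}, $|\Lv\zeta|\le2|v||\eta|$, so
\eqref{QD} gives $|\mathsf D|\le5|v||\eta|$. Hence
\begin{equation}\label{H44}
\mathcal H\le44|\eta|^2-(2\beta-1)|q|^2 .
\end{equation}

Write $q=\sum q_j$, where $q_j=-(N^*W_0)_j\cdot\eta_j$ is a holomorphic form on the $j$-th
curve. Put $\sigma_j=\int|q_j|^2\big/\int|\eta_j|^2$. By \eqref{gram},
\[
\sigma:=\sum\sigma_j\ge c_0|N^*W_0|^2\ge c_0/K^2 .
\]
For each $j$ with $\sigma_j>0$, choose a function $\gamma_j$ on the $j$-th curve with
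$|\eta_j|^2+\Lv\gamma_j=|q_j|^2/\sigma_j$, and a function $\gamma_j'$ with
$\Lv\gamma_j'<0$ at the zeros of $q_j$.

Let $\mathcal T$ be the compact set of unit vectors $\xi=(\xi_j)\in T^{1,0}X$ such that
$\xi_j=0$ when $\sigma_j=0$, and $q_j(\xi_j)=\sigma_jt$ for all $j$, with a common
$t\in\C$. By counting dimensions, $\mathcal T$ contains a vector at every point of $X$.
On $\mathcal T$, inequality \eqref{H44} gives
\[
\mathcal H+44\sum\Lv\gamma_j\le\bigl(44\sigma-(2\beta-1)\sigma^2\bigr)|t|^2 .
\]
The right side is negative unless $t=0$. If $t=0$, each nonzero $\xi_j$ is based at a
zero of $q_j$, so $\sum\Lv\gamma_j'(\xi)<0$. By compactness, $\mathcal H+\Lv\gamma<0$ on
$\mathcal T$ for $\gamma=\sum(44\gamma_j+\varepsilon\gamma'_j)$ with $\varepsilon>0$
small. This contradicts Lemma \ref{average}.
\end{proof}

\begin{proposition}\label{return}
For $s\in(0,1)$ and $\varepsilon_0>0$ there is $\Lambda$, independent of $n$, with the
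following property. For every psh function $\varphi$ on $\cW_n$ there is $t_0$ such that
each point $p$ with $|a|\le r$, $\|L\|\le s$ and $\varphi(p)>t_0$ is dominated by a
point $p'$ with $\|y(p')\|\le\varepsilon_0$ and $|W(p')|\le\Lambda|W(p)|$.
\end{proposition}

\begin{proof}
Put $\delta=1-s$. The Schur complement
\[
\Sigma=L_{++}+L_{+-}\,a(I-L_{--}a)^{-1}L_{-+}
\]
of $N$ is symmetric. For $|a|\le\frac12$ we have $\|\Sigma\|\le2$ and
$\|N^{-1}\|\le C(1+\|\Sigma^{-1}\|)$, with $C$ absolute.

We first make $\Sigma$ invertible. Write
$\Sigma=\mathsf U\operatorname{diag}(s_i)\mathsf U^t$ with $\mathsf U$ unitary and
$s_i\ge0$. Let $\Pi=\mathsf U\operatorname{diag}(\epsilon_i)\mathsf U^t$, where
$\epsilon_i=1$ if $s_i\le\delta/4$ and $\epsilon_i=0$ otherwise. Replace $L_{++}$ by
$L_{++}+\lambda\delta\Pi/2$, $|\lambda|\le1$, keeping $W$ and the point of $Y^n$ fixed.
This is a holomorphic disc in $\cW_n$ centered at $p$. A point of its boundary dominates
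$p$, and at that point $\|L\|\le1-\delta/2$ and $\|\Sigma^{-1}\|\le4/\delta$.

Next we join the parameter of this point to a small parameter by a path. Fix
$\tau_0\in(0,\delta/16]$ with $4\tau_0^2\le\varepsilon_0$. First multiply
$L_{-+},L_{+-}$ by $\tau$ and $L_{++}$ by $\tau^2$, where $\tau$ decreases from $1$ to
$\tau_0$. This multiplies $\Sigma$ by $\tau^2$ and does not increase $\|L\|$. Then scale
$a,L_{--},L_{-+},L_{+-}$ linearly to zero, adjusting $L_{++}$ so that $\Sigma$ stays
constant. On this second part $\|L_{++}\|\le3\tau_0^2$, so $\|L\|\le1-\delta/4$. The
endpoint has norm at most $\varepsilon_0/2$.

The length of the path is bounded by an absolute constant, and
$\|\Sigma^{-1}\|\le4/(\delta\tau_0^2)$ along it. So there are $K$ and
$c\in(0,\min(1,\varepsilon_0)]$, independent of $n$ and $p$, such that the closed
$c$-neighborhood of the path lies in
\[
\mathcal K=\{|a|\le2r,\ \|L\|\le1-\delta/8,\ \|N^{-1}\|\le K\}.
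\]
Subdivide the path by points $y_0,\dots,y_l$ at successive distances at most $c/4$, with
$l$ independent of $n$ and $p$. If the parameter $y$ of the current point is within $c/4$
of $y_i$, apply Lemma \ref{local} to the disc $y_{i+1}+2\lambda(y-y_{i+1})$. It gives a
dominating point whose parameter is within $c/4$ of $y_{i+1}$. After $l$ steps we obtain
the proposition with $\Lambda=\Lambda_0^l$.
\end{proof}

\subsection{One factor}
We now use an auxiliary affine bundle $\mathcal V$ with $n=1$. Its parameters are
$(a,x)\in\C\times\C^k$ with $|a|<r$ and $|x|<1$. Its fiber coordinates are
$(\omega,c,c')\in\C\times\C^2\times\C^{2+k}$, and its complex structure is such that
\begin{equation}\label{model}
\omega+x\cdot\bar z_+,\qquad c+\bar u,\qquad c'+\bar\zeta
\end{equation}
are holomorphic. The point of the next lemma is the strict inequality $\mu\nu>1$. It
comes from the term $\overline{da}\,b$ in \eqref{equ}, that is, from the variation of the
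abelian surfaces.

\begin{lemma}\label{step}
There are positive constants $\mu,\nu,\kappa,\varepsilon_1,C_1,R_*$ with
$\mu<1$, $\kappa<1$ and $\mu\nu>1$ such that the following holds for all $R\ge R_*$ and all
psh functions on $\mathcal V$. Each point with $|a|\le\varepsilon_1$, $x=0$ and fiber
coordinates $(R,0,0)$ is dominated by a point whose parameter $x$ and fiber coordinates
$(R\omega,Rc,Rc')$ satisfy
\begin{equation}\label{end}
\frac{|\omega|^2+\nu|c|^2}{\kappa^2}\le1-\mu|x|^2,\qquad
|\omega|\le\kappa^2,\qquad |c'|\le C_1 .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\omega,c,c'$ denote the fiber coordinates divided by $R$. We shall choose
$K$ large and then $\varepsilon,\varepsilon',\delta\in(0,\frac12)$ small, in this order.
Write $(x,c,c')=\sqrt\delta\,(\hat x,\hat c,\hat c')$ and put
\begin{gather*}
\Phi=|\hat x|^2+\bigl(1-\tfrac\varepsilon8-2|a|^2\bigr)|\hat c|^2+K|a|^2
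+\varepsilon|\hat c|^4+\varepsilon'\bigl(|\hat c'|^2-1\bigr),\\
G=|\omega|^2-1+\delta\Phi,\qquad S=\{G\le0,\ |\omega|^2\ge1-\delta\},\\
S_0=S\cap\{|\omega|^2\le1-(1-\varepsilon')\delta\}.
\end{gather*}
On $S$ we have $\Phi\le1$, and therefore
\begin{equation}\label{sizes}
|\hat x|^2\le2,\qquad|\hat c|^2\le4,\qquad K|a|^2\le2,\qquad\varepsilon'|\hat c'|^2\le2 .
\end{equation}
So $S$ is compact if $K>2/r^2$. It contains the given point if
$\varepsilon_1=\sqrt{\varepsilon'/K}$.

{\bf Step 1: \eqref{end} holds on $S_0$.} Since $K\ge8\ge2|\hat c|^2$ and
$|\hat c|^4\ge|\hat c|^2-\frac14$, we have on $S_0$
\[
|x|^2+\bigl(1+\tfrac{7\varepsilon}8\bigr)|c|^2
\le1-|\omega|^2+\delta\bigl(\tfrac\varepsilon4+\varepsilon'\bigr)
<\bigl(1+\tfrac\varepsilon3\bigr)\bigl(1-|\omega|^2\bigr),
\]
provided that $\varepsilon'$ is small compared with $\varepsilon$. Put
$\mu=(1+\frac\varepsilon3)^{-1}$ and $\nu=(1+\frac{7\varepsilon}8)\mu$. Then $\mu\nu>1$,
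and $|\omega|^2+\nu|c|^2<1-\mu|x|^2$ on $S_0$. By compactness \eqref{end} holds there
with some $\kappa<1$ and $C_1$.

{\bf Step 2: a negative average.} Fix values $(a,x,\omega,c,c')$ in $S$. In the
notation of Section \ref{levi}, let the components of $v$ be
\[
v_x=\omega\alpha,\qquad v_a=-\frac{\ip{b}{\hat c}}{K\sqrt\delta}.
\]
Let $P_c=P_{c'}=0$, and determine $P_\omega$ by tangency. By \eqref{model} and \eqref{equ},
\[
Q_\omega=-x\cdot\bar\alpha,\quad \mathsf D_\omega=-\omega|\alpha|^2,\quad
Q_c=-\bar b,\quad \mathsf D_c=\frac{\bar v_a\,b-\bar a\,v_a\,\bar b}{1-|a|^2},
\]
while $Q_{c'}=(a\bar b,-\bar\alpha)$ and $\mathsf D_{c'}=(\overline{\mathsf D_c},0)$. Both
$Q_\omega$ and $P_\omega$ are $O(\sqrt\delta\,|\eta|)$.

For a Hermitian form $\mathcal F$ on $X_a$ write
$[\mathcal F]=\int\mathcal F\big/\int|\alpha|^2$. We estimate the contributions of the
terms of $G$ to $[\mathcal H]$, using \eqref{gram} and \eqref{sizes}.

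The terms $|\omega|^2+|x|^2$ contribute
\[
\bigl[\,|P_\omega|^2+|Q_\omega|^2-2|\omega|^2|\alpha|^2+|\omega|^2|\alpha|^2\bigr]
\le-1+O(\delta).
\]
Put $\chi=(1-\frac\varepsilon8-2|a|^2)/(1-|a|^2)$, so that
$\frac34\le\chi\le1-\frac\varepsilon8$. The second and third terms of $\delta\Phi$ contribute
at most
\[
\chi-\frac{2\chi-1}{K}\bigl[\,|\ip{b}{\hat c}|^2\bigr]+O\Bigl(\frac{|a||\hat c|^2}{K}\Bigr)
\le1-\frac\varepsilon8-\frac{c_0}{2K}|\hat c|^2+O\bigl(K^{-3/2}|\hat c|^2\bigr).
\]
Here we dropped the negative term $-2|v_a|^2|c|^2$, and the implied constant does not
depend on $K,\varepsilon,\varepsilon',\delta$. The fourth term contributes
$O(\varepsilon|\hat c|^2)$ and the last one $O(\sqrt{\varepsilon'})$.
Choose $K$, and then $\varepsilon$, so that the total coefficient of $|\hat c|^2$ is
negative. Then
\[
[\mathcal H]\le-\tfrac\varepsilon8+O(\sqrt{\varepsilon'})+O(\delta)<0
\]
for small $\varepsilon'$ and $\delta$. Since $X_a$ is a compact connected curve, there is
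a function $\gamma$ with $\mathcal H+\Lv\gamma<0$ everywhere on $X_a$.

{\bf Step 3: the maximum over $S$ is attained on $S_0$ for large $R$.} Otherwise
there are $R_m\to\infty$ and psh functions $\varphi_m$ for which this fails. Let $p_m$ be a
maximum point. If all variables except $\omega$ are fixed, $S$ becomes an annulus
whose inner part lies in $S_0$. So by the maximum principle in $\omega$, every maximum
point satisfies $G=0$. After passing to a subsequence, \eqref{touch} holds on a
neighborhood $O\subset\{|\omega|^2>1-\delta\}$ of the limit of $\pi_m(p_m)$. Then
Step 2 contradicts Lemma \ref{average}.
\end{proof}

\subsection{Many factors}

\begin{proposition}\label{shrink}
There are $s\in(0,1)$ and $\varepsilon_0>0$ such that, for every $\varepsilon>0$, the following
holds for all large $n$ and all psh functions on $\cW_n$. Each point $p$ with
$\|y(p)\|\le\varepsilon_0$ and $|W(p)|$ sufficiently large is dominated by a point $p'$ with
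$|a|\le r$, $\|L\|\le s$ and $|W(p')|\le\varepsilon|W(p)|$.
\end{proposition}

\begin{proof}
The number $\varepsilon_0\le\min(\varepsilon_1,\frac12)$ will depend only on the
constants of Lemma \ref{step}. Fix an integer $l$ and $\delta\in(0,\varepsilon_0]$. Let
$L_0$ and $W_0$ be the coordinates of $p$.

{\bf Choice of factors.} The squared Hilbert--Schmidt norm of $L_0$ is at most $4n$.
For a random set of $l$ indices, the blocks of $L_0$ joining two different chosen indices
have total squared norm at most $4l^2/(n-1)$ on average. The chosen components of $W_0$
have total squared norm $l|W_0|^2/n$ on average. So for large $n$ we can renumber the
factors in such a way that
\begin{equation}\label{sparse}
\|L_0-L^\flat\|\le\delta,\qquad |W_0-W^\flat|\le\delta|W_0| .
\end{equation}
Here $L^\flat$ is obtained from $L_0$ by deleting the blocks $(i,j)$ with $i\ne j$ and
$i,j\le l$, and $W^\flat$ is obtained from $W_0$ by deleting the components in
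$V_1,\dots,V_l$. Put
\[
R_j=\kappa^j|W_0|/\varepsilon_0,\qquad e_0=W^\flat/R_0 .
\]
Then $|e_0|\le\varepsilon_0$ and $\|L^\flat\|\le2\varepsilon_0$. We assume $R_l\ge R_*$.

{\bf The induction.} We construct points $p_0=p,p_1,\dots,p_l$, each dominating the
previous one. In passing from $p_{j-1}$ to $p_j$, only the $j$-th factor of the point of
$Y^n$ moves. The coordinates $L_j,W_j$ of $p_j$ and auxiliary vectors $e_j\in V$ will satisfy
\begin{equation}\label{recursion}
\begin{aligned}
L_j&=L_{j-1}+e_{j-1}x_j^t+x_je_{j-1}^t,\\
W_j&=W_{j-1}+R_{j-1}\bigl((\omega_j-1)e_{j-1}+c_j+L_0c_j'\bigr),\\
e_j&=\kappa^{-1}\bigl(\omega_je_{j-1}+c_j+L^\flat c_j'\bigr),
\end{aligned}
\end{equation}
where $\omega_j\in\C$, $x_j\in V_j^+$, $c_j\in V_j^-$ and $c_j'\in V_j$ satisfy \eqref{end}.

Suppose that $p_{j-1}$ is given. By \eqref{recursion}, the vectors $e_0,\dots,e_{j-1}$
have no component in $V_j$, and $L_{j-1}=L_0$ on $V_j$. Write $e=e_{j-1}$. Map
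$\mathcal V$ to $\cW_n$ by letting the $j$-th factor of $Y^n$ vary, keeping the other
factors as in $p_{j-1}$, and setting
\begin{equation}\label{map}
L=L_{j-1}+ex^t+xe^t,\qquad W=W_{j-1}+(\omega-R_{j-1})e+c+L_0c' .
\end{equation}
We check below that $\|L\|\le s<1$. Locally $e\cdot\bar\zeta$ is constant, and up to a
constant
\[
W+\zeta+L\bar\zeta=(\omega+x\cdot\bar z_+)e+(c+\bar u)+z_+
+L_0(c'+\bar\zeta_j)+(e\cdot\bar\zeta)x,
\]
where $\zeta_j=(\bar u,z_+)\in V_j$. So the map is holomorphic by \eqref{model}. The point
$p_{j-1}$ is the image of a point with $|a|\le\varepsilon_0$, $x=0$ and fiber coordinates
$(R_{j-1},0,0)$. Lemma \ref{step} with $R=R_{j-1}$ now gives $p_j$.

{\bf The bound on $L$.} In \eqref{map} we have $L=L_0+\mathsf T+\mathsf T^t$ with
$\mathsf T=\sum_{i\le j}e_{i-1}x_i^t$, where $x_j=x$ is arbitrary with $|x|<1$. As
$\mathsf T$ does not involve $\omega_j,c_j,c_j'$, we may take them to be zero for this
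estimate, so that \eqref{end} holds for all $i\le j$. Split $e_i=e_i'+e_i''$, where
\[
e_0'=0,\quad e_i'=\kappa^{-1}(\omega_ie'_{i-1}+c_i),\qquad
e_0''=e_0,\quad e_i''=\kappa^{-1}(\omega_ie''_{i-1}+L^\flat c_i'),
\]
and split $\mathsf T=\mathsf T'+\mathsf T''$ accordingly.

Let $v=(v_i)\in V$ and $t_i=e_i'\cdot v$. By the Cauchy--Schwarz inequality and \eqref{end},
\[
|t_i|^2\le\frac{|\omega_i|^2+\nu|c_i|^2}{\kappa^2}\Bigl(|t_{i-1}|^2+\frac{|v_i|^2}\nu\Bigr)
\le\bigl(1-\mu|x_i|^2\bigr)|t_{i-1}|^2+\frac{|v_i|^2}\nu .
\]
We sum over $i$. Since the $x_i$ are mutually orthogonal, we get
\begin{equation}\label{main estimate}
|e_j'\cdot v|^2+\mu\,|(\mathsf T')^tv|^2\le|v|^2/\nu .
\end{equation}
The matrix $\mathsf T'$ maps $V^+$ to $V^-$ and vanishes on $V^-$. Hence
\[
\|\mathsf T'+(\mathsf T')^t\|=\|\mathsf T'\|\le(\mu\nu)^{-1/2}<1 .
\]
For $t_i=e_i''\cdot v$ we have $|t_0|\le\varepsilon_0|v|$ and
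$|t_i|\le\kappa|t_{i-1}|+C_1\kappa^{-1}|(L^\flat v)_i|$. Therefore
\begin{equation}\label{error estimate}
\Bigl(\sum_i|e_i''\cdot v|^2\Bigr)^{1/2}\le C_2\varepsilon_0|v|,\qquad
C_2=\frac{1+2C_1/\kappa}{1-\kappa},
\end{equation}
and so $\|\mathsf T''\|\le C_2\varepsilon_0$. We fix $\varepsilon_0$ so small that
\[
s:=(\mu\nu)^{-1/2}+(1+2C_2)\varepsilon_0<1 .
\]
Then $\|L\|\le s$, and $s$ does not depend on $l$, $\delta$ or $n$.

{\bf The bound on $W$.} Estimates \eqref{main estimate} and \eqref{error estimate} hold
for every sequence satisfying \eqref{end}. They give
$|e_l|\le\nu^{-1/2}+C_2\varepsilon_0$. By \eqref{recursion},
\[
W_l=R_le_l+(W_0-W^\flat)+\sum_{j=1}^lR_{j-1}(L_0-L^\flat)c_j' .
\]
So \eqref{sparse} gives $|W_l|\le C_3(\kappa^l+\delta)|W_0|$, with $C_3$ independent
of $l$, $\delta$ and $n$. We choose $l$ and $\delta$ with
$C_3(\kappa^l+\delta)\le\varepsilon$, and take $p'=p_l$.
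\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Take $s$ and $\varepsilon_0$ from Proposition \ref{shrink}, and then $\Lambda$ from
Proposition \ref{return}. Since $\Lambda$ does not depend on $n$, Proposition \ref{shrink}
holds with $\varepsilon=1/(2\Lambda)$ for all large $n$.

Let $\varphi$ be psh on $\cW_n$, and let $\mathcal S\subset\cW_n$ be the set where
$|a|\le r$ and $\|L\|\le s$. The sets $\mathcal S\cap\{|W|\le R\}$ are compact. So at points of
$\mathcal S$ where $\varphi$ is large, $|W|$ is large. By the two propositions there is
$t_0$ such that each $p\in\mathcal S$ with $\varphi(p)>t_0$ is dominated by a point
$p'\in\mathcal S$ with $|W(p')|\le\frac12|W(p)|$. Iterating, we see that $p$ is dominated
by a point of the compact set $\mathcal S\cap\{|W|\le1\}$. Hence $\varphi$ is bounded
above on $\mathcal S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} M. Adachi, S. Lee and A. Seo,
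\emph{Intermediate pseudoconvexity of fiber bundles}, arXiv:2606.15533.

\bibitem{Bea} A. Beauville,
\emph{Annulation du $H^1$ pour les fibr\'es en droites plats},
Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507,
Springer, 1992, 1--15.

\bibitem{CL} G. C\oe ur\'e and J.-J. L\oe b,
\emph{A counterexample to the Serre problem with a bounded domain of $\C^2$ as fiber},
Ann. of Math. (2) 122 (1985), 329--334.

\bibitem{DF} K. Diederich and J. E. Forn\ae ss,
\emph{A smooth pseudoconvex domain without pseudoconvex exhaustion},
Manuscripta Math. 39 (1982), 119--123.

\bibitem{DO} K. Diederich and T. Ohsawa,
\emph{Harmonic mappings and disc bundles over compact K\"ahler manifolds},
Publ. Res. Inst. Math. Sci. 21 (1985), 819--833.

\bibitem{Eva} L. C. Evans,
\emph{The perturbed test function method for viscosity solutions of nonlinear PDE},
Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

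\bibitem{GM} W. M. Goldman and J. J. Millson,
\emph{The deformation theory of representations of fundamental groups of compact
K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem{Kis} C. O. Kiselman,
\emph{The partial Legendre transformation for plurisubharmonic functions},
Invent. Math. 49 (1978), 137--148.

\bibitem{Ohs} T. Ohsawa,
\emph{On the local pseudoconvexity of certain analytic families of $\C$},
Ann. Inst. Fourier 68 (2018), 2811--2818.

\bibitem{Sat} I. Satake,
\emph{Algebraic structures of symmetric domains},
Iwanami Shoten and Princeton University Press, 1980.

\bibitem{Seo} A. Seo,
\emph{Weakly 1-completeness of holomorphic fiber bundles over compact K\"ahler manifolds},
J. London Math. Soc. (2) 106 (2022); arXiv:1907.11151.

\bibitem{Sim} C. T. Simpson,
\emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem{Tak} M. Takakura,
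\emph{Stein criteria for holomorphic fibre bundles}, arXiv:2611.01693.

\end{thebibliography}

\end{document}
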